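\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\Dx}{\Delta x}
\newcommand{\R}{\mathbb R}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\js}{\langle v_*\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\begin{center}
{\bf Optimal uniform accuracy and stability of semi-Lagrangian Runge--Kutta methods\\ for the Boltzmann equation and the BGK model}
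\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

We prove that the semi-Lagrangian (SL) discontinuous Galerkin scheme built on the $s$-stage Radau IIA method, $s\ge2$, has temporal order $s+1$ for smooth, well-prepared solutions of the nonlinear hard-sphere Boltzmann equation and the BGK model. The estimate is uniform in the Knudsen number $\ep\in(0,1]$. It needs no velocity cutoff and no upper bound on the CFL number. The stage equations can be replaced by $O(\log(1/\Delta t))$ sweeps in which the collision operator is only evaluated. We also show that no SL Runge--Kutta method with $s$ distinct abscissae has a higher uniform order, already for the two-velocity model. Finally, when the abscissae are distinct modulo one, an SL method is unconditionally stable for all linear discrete-velocity BGK models if and only if it is algebraically stable.

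\section{Introduction}

The Boltzmann equation and the Bhatnagar--Gross--Krook (BGK) model describe a gas over the whole range of the Knudsen number $\ep$. The gas is rarefied for $\ep\sim1$ and follows the compressible Euler equations as $\ep\to0$. An explicit discretization meets two restrictions on the time step: collisions are stiff, and particle velocities are unbounded.

Asymptotic-preserving schemes remove the first restriction \cite{Jin,FJ,DP}. Such a scheme is asymptotically accurate if it keeps its order at $\ep=0$. What one really wants is \emph{uniform accuracy}, that is, a high order error bound with a constant independent of $\ep$. For linear hyperbolic relaxation systems under a CFL condition, this was proved for implicit-explicit multistep and Runge--Kutta (RK) methods in \cite{HS1,HS2,MHY,MH}.

Semi-Lagrangian (SL) methods address the second restriction by integrating along characteristics \cite{GRS,BCRY}. A convergence proof for the BGK model at fixed $\ep$ is given in \cite{RSY}. Ding, Qiu and Shu \cite{DQS} found that diagonally implicit RK (DIRK) methods need an additional condition to have third order at $\ep=0$. They left open the accuracy in the intermediate regime and the stability of the fully discrete scheme of \cite{DQS2}, and they observed instabilities at CFL numbers above one. Cai, Hao, Liu and Wan \cite{CHLW} constructed SL discontinuous Galerkin (DG) schemes for the Boltzmann equation. Their stability analysis covers the linearized model and leaves the nonlinear equation open.

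This paper gives the following answers.
\begin{itemize}
\item For the nonlinear hard-sphere and BGK equations, the SL DG scheme with $s\ge2$ Radau IIA stages and polynomials of degree $p\ge3$ has error $O(\Delta t^{s+1}+\Dx^{p+1}/\Delta t)$, uniformly in $\ep$ and for arbitrarily large CFL numbers (Theorem~\ref{thm:main}).
\item The collision operator need not be inverted. A number of explicit sweeps that is logarithmic in $\Delta t$, and independent of $\ep$ and the CFL number, retains this estimate (Theorem~\ref{thm:sweep}).
\item The uniform order $s+1$ cannot be exceeded with $s$ distinct abscissae, however many stages are used (Theorem~\ref{thm:barrier}).
\item For abscissae distinct modulo one, unconditional stability is equivalent to algebraic stability (Theorem~\ref{thm:stab}). In particular, every stiffly accurate DIRK method of order at least two with such abscissae is unstable for some model.
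\end{itemize}

Several ingredients are borrowed. Splitting an error into a Gaussian part and a strongly damped tail goes back to Caflisch \cite{Caf}; for polynomial weights see \cite{GMM,DL}. Here the tail also absorbs the commutator between the SL shifts and the local Maxwellian. Gaining one order over the stage order by a corrector is a device of B-convergence theory \cite{BHV,OR}. The sweeps use a variant of the penalization of Filbet and Jin \cite{FJ}. Algebraic stability is due to Burrage and Butcher \cite{BB} and Crouzeix \cite{Cr}. Its necessity for non-autonomous differential equations is known \cite{BB,RK}, and the condition on the abscissae modulo one appears in \cite{RK}. We show that it is already necessary for constant coefficient kinetic models.

Section~\ref{sec:models} presents the models. Section~\ref{sec:radau} contains the schemes and their accuracy analysis, and Section~\ref{sec:stab} the stability analysis. Section~\ref{sec:conc} concludes. The appendices prove the estimates for the collision operators and construct solutions with the regularity that we assume.

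\section{The Boltzmann equation and the BGK model}\label{sec:models}

We study
\begin{equation}\label{kin}
Df:=\partial_tf+v\cdot\nabla_xf=\ep^{-1}Q(f),\qquad t\in[0,T],\ x\in(\R/2\pi\mathbb Z)^d,\ v\in\R^d,
\end{equation}
with $0<\ep\le1$. Let $\phi=(1,v,|v|^2)$. We write $M[f]$ for the Maxwellian with the moments $\int\phi f\,dv$, and $\rho,\theta$ for its density and temperature. A function $g$ is \emph{microscopic} if $\int\phi g\,dv=0$. There are two cases, distinguished by an exponent $\gamma$.
\begin{itemize}
\item Hard spheres, with $d=3$ and $\gamma=1$:
\[
Q(f)=\iint_{\R^3\times\mathbb S^2}|v-v_*|\,(f'f'_*-ff_*)\,d\sigma\,dv_*,\qquad v',v_*'=\tfrac12(v+v_*)\pm\tfrac12|v-v_*|\sigma .
\]
The associated symmetric bilinear form is $Q(g,e)$.
\item The BGK model, with $d\le3$ and $\gamma=0$: $Q(f)=M[f]-f$.
\end{itemize}
Let $\jv=(1+|v|^2)^{1/2}$ and $|g|_k=\|\jv^kg\|_{L^2_v}$, with space $L^2_k$ and inner product $(\cdot,\cdot)_k$. We abbreviate $|g|_\pm=|g|_{k\pm\gamma/2}$. The spaces $L^2_+$ and $L^2_-$ are dual through $(\cdot,\cdot)_k$.

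\begin{defn}
A function $F(t,x,v)$ is \emph{$\ell$-regular} with constant $C_0$ if, with $M=M[F]$, for all $(t,x)$ and $|\alpha|\le\ell$,
\[
|\partial_{t,x}^\alpha F|_\ell+\ep^{-1}|\partial_{t,x}^\alpha(F-M)|_\ell\le C_0,\qquad \rho,\theta\ge1/C_0,\qquad \int|F|\,dv\le2\rho .
\]
\end{defn}
For a nonnegative solution and $\ep\sim1$, this is ordinary smoothness away from vacuum. For small $\ep$ it also excludes an initial layer. No closeness to a global equilibrium is required. Appendix B constructs such solutions near every smooth Euler flow.

From now on $F$ is $\ell$-regular with $\ell$ large enough, $M=M[F]$ and $m=\sqrt M$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $C_0$, $T$ and the fixed indices, but not on $\ep$ or the mesh. Let $\cL_F$ and $\cL_M$ be the derivatives of $Q$ at $F$ and $M$. The next lemma is proved in Appendix A.

\begin{lemma}\label{lem:Q}
Let $k\ge16$.
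\begin{enumerate}
\item[(a)] The operators $\cL_F$, $\cL_M$, $\ep^{-1}(\cL_F-\cL_M)$ and their $(t,x)$-derivatives have microscopic values and are uniformly bounded from $L^2_+$ to $L^2_-$. For hard spheres, $|Q(g,e)|_-\lesssim|g|_k|e|_++|g|_+|e|_k$.
\item[(b)] There are $\lambda>0$ and $\chi=K\one_{|v|\le R}$, $K>0$, such that $((\cL-\chi)g,g)_k\le-\lambda|g|_+^2$ for $\cL=\cL_F$ and $\cL=\cL_M$.
\item[(c)] $L=m^{-1}\cL_Mm$ is symmetric in $L^2_v$, its kernel is spanned by $\phi m$, and $-(Lg,g)_0\simeq|g|^2_{\gamma/2}$ for $g$ orthogonal to the kernel.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:inv}
(a) For microscopic $N\in L^2_-$ there is $\eta$ with $\cL_M\eta=N$ and $|\eta|_+\lesssim|N|_-$.

(b) Fix $\mu$ with $\re\mu>0$. For $z>0$, the resolvent $\cR=(\mu-z\cL_M)^{-1}$ exists, and $|\partial^\alpha_{t,x}\cR g|_k\lesssim|g|_{k+|\alpha|}$ uniformly in $z$.
\end{lemma}
\begin{proof}
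We use Lemma~\ref{lem:Q} and the Lax--Milgram theorem.

(a) Solve $(\cL_M-\chi)\eta_1=N$ in $L^2_+$. Then $\chi\eta_1=\cL_M\eta_1-N$ is microscopic and compactly supported. Hence $\cL_M\eta_2=\chi\eta_1$ can be solved in $mL^2_{\gamma/2}$. Take $\eta=\eta_1-\eta_2$.

(b) Solve $(\mu-z(\cL_M-\chi))u_1=g$, which gives $(1+z)|u_1|_k\lesssim|g|_k$. Then solve $(\mu-z\cL_M)u_2=z\chi u_1$ in $mL^2_{\gamma/2}$, which gives $|u_2/m|_0\lesssim z|u_1|_k$. Put $\cR g=u_1+u_2$.

For uniqueness, let $u\in L^2_+$ and $(\mu-z\cL_M)u=0$. The equation $(\mu-z(\cL_M-\chi))\tilde u=z\chi u$ has only the solution $u$ in $L^2_+$, and it has a solution in $mL^2_{\gamma/2}$. So $u$ lies in the latter space, where Lemma~\ref{lem:Q}(c) gives $u=0$.

For microscopic $N$, part (a) gives $z\cR N=\mu\cR\eta-\eta$, so $|z\cR N|_k\lesssim|N|_-$. Now differentiate repeatedly, using $\partial\cR=z\cR(\partial\cL_M)\cR$ and the fact that derivatives of $\cL_M$ have microscopic values.
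\end{proof}

\section{Semi-Lagrangian Radau IIA methods}\label{sec:radau}

\subsection{The schemes}

Put $h=\Delta t$, $t_n=nh$, $z=h/\ep$ and $\kappa=\max(h,\ep)$. All RK methods $(A,b,c)$ in this paper are stiffly accurate, so $c=A\one$, $c_s=1$ and $b^T=e_s^TA$. The eigenvalues of $A$ have positive real parts. Let
\[
W=(w_{ij})=A^{-1},\qquad w_{i0}=-\sum_{j\ge1}w_{ij},\qquad c_0=0 .
\]

Take a uniform mesh of size $\Dx$ and the space of discontinuous piecewise polynomials of degree at most $p$ in each variable $x_i$. Let $\Pi$ be the $L^2$ projection onto it and $I$ the interpolation at the Gauss nodes. The collision operator, and every multiplication by a function of $x$, acts node by node. Gauss quadrature is exact for the $L^2$ inner product on this space. We allow $\Dx=0$, meaning that $\Pi$ and $I$ are the identity. The velocity is not discretized.

With $S_\tau g(x,v)=g(x-\tau v,v)$, the scheme is
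\begin{equation}\label{scheme}
(\cD Y)^n_i:=\frac1h\sum_{j=0}^sw_{ij}\,\Pi S_{(c_i-c_j)h}Y^n_j=\frac1\ep Q(Y^n_i),\qquad Y^n_0=f^n,\quad f^{n+1}=Y^n_s,
\end{equation}
for $1\le i\le s$ and $t_{n+1}\le T$. For DIRK methods this is the Shu--Osher form of \cite{DQS,DQS2}. We denote by $\cW Y^n$ the part of $h(\cD Y)^n$ with $j\ge1$. A function of $t$ is identified with its values at the stage times $t_n+c_ih$.

Until Section~\ref{sec:barrier} we use the Radau IIA method with $s\ge2$. It is the collocation method at nodes $0<c_1<\dots<c_s=1$ whose quadrature has positive weights $b_i$ and is exact up to degree $2s-2$ \cite[Section IV.5]{HW}. In particular $\sum_{j=0}^s w_{ij}u(c_j)=u'(c_i)$ whenever $\deg u\le s$.

Let $\|\cdot\|$, $\|\cdot\|_\pm$ and $\|\cdot\|_0$ be the $L^2_x$ norms with values in $L^2_k$, $L^2_\pm$ and $L^2_v$. For stage vectors we use the inner product with weights $b_i/c_i$. Set
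\[
[Y]_\pm^2=h\sum_n\|Y^n\|_\pm^2,\qquad \tn Y=\max_n\|Y^n\|+[Y]_+ .
\]
The corresponding norms \emph{of order $q$} are the sums of the norms of $\kappa^{|\alpha|}\partial^\alpha Y$ over $|\alpha|\le q$. Here $\partial$ is the difference quotient over one cell, or $\partial_x$ if $\Dx=0$. It commutes with $\Pi$, $I$ and $S_\tau$.

\begin{lemma}\label{lem:energy}
For every polynomial velocity weight,
\begin{equation}\label{energy}
h\sum_ib_i\big((\cD Y)^n_i,Y^n_i\big)\ge\tfrac12\|Y^n_s\|^2-\tfrac12\|Y_0^n\|^2,\qquad \re(\cW Y^n,Y^n)\ge\tfrac12\|Y^n\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $u$ be a polynomial of degree at most $s$ with values in a Hilbert space, and let $a$ be its coefficient of $t^s$. Subtract $s\|a\|^2(t-1)\prod_{i<s}(t-c_i)^2$ from $\re(u',u)$. The difference is integrated exactly by the quadrature, so
\begin{equation}\label{quad}
\re\sum_ib_i(u'(c_i),u(c_i))=\tfrac12\|u(1)\|^2-\tfrac12\|u(0)\|^2+C_s\|a\|^2,\qquad C_s>0 .
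\end{equation}
If $u(0)=0$, then $(u',u)/t$ and $\|u\|^2/t^2$ have degree at most $2s-2$. Integration by parts gives
\[
\re\sum_i\frac{b_i}{c_i}(u'(c_i),u(c_i))=\tfrac12\|u(1)\|^2+\tfrac12\sum_i\frac{b_i}{c_i^2}\|u(c_i)\|^2 .
\]
Apply these identities with $u(c_j)=S_{-c_jh}Y_j^n$, taking $u(0)=0$ for the second. The shifts are unitary, and $\Pi$ disappears on testing with $Y^n_i$.
\end{proof}

\subsection{Accuracy analysis in all regimes}

We allow $F$ to solve \eqref{kin} only approximately, with residual
\[
\delta=\sup_{t,x}\sum_{|\alpha|\le q}\big|\partial_x^\alpha\big(DF-\ep^{-1}Q(F)\big)\big|_k .
\]

\begin{theorem}\label{thm:main}
Fix $s\ge2$, $p\ge3$, $q\ge2$ and $k\ge16$. There is $\ell$ such that for all $C_0,T$ there are $c_*,r_*,C>0$ with the following property. Let $F$ be $\ell$-regular with constant $C_0$, let $f^0=IF(0)$, and suppose
\[
0<\ep\le1,\qquad h\le c_*,\qquad 0\le\Dx\le C_0h,\qquad\delta\le c_*\kappa^{5/2}.
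\]
Then \eqref{scheme} has exactly one solution with $\tn{Y-IF}\le r_*\kappa^{5/2}$ in the norm of order $q$, and
\begin{equation}\label{error}
\tn{Y-IF}\le C\big(h^{s+1}+\Dx^{p+1}/h+\delta\big).
\end{equation}
In particular, if $F$ solves \eqref{kin}, then $\max_n\|f^n-F(t_n)\|\lesssim h^{s+1}+\Dx^{p+1}/h$.
\end{theorem}

The condition $\Dx\le C_0h$ bounds the CFL number from below only. The proof rests on a stability lemma and a consistency lemma for the linearized scheme
\begin{equation}\label{lin}
\cD E=\ep^{-1}\cL_FE+r+\ep^{-1}N,\qquad E^0_0=e^0,\qquad N\text{ microscopic}.
\end{equation}

\begin{lemma}\label{lem:lin}
For small $h$, \eqref{lin} has a unique solution with values in $L^2_+$. In the norms of any fixed order,
\[
\tn E\lesssim\|e^0\|+[r]_-+\kappa^{-1}[N]_- .
\]
\end{lemma}
\begin{proof}
Steps 1--4 treat order zero.

\emph{Step 1: a damped problem.} Let $\cB=\cL_F-\chi$. Consider $\cD H=\ep^{-1}\cB H+P$, and write $y^n=H^n_0$. By \eqref{energy} and Lemma~\ref{lem:Q}(b), each step is uniquely solvable, and for some $\lambda'>0$,
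\begin{align}
\|y^{n+1}\|^2+\lambda'z\|H^n\|_+^2&\le\|y^n\|^2+C\ep h\|P^n\|_-^2,\notag\\
\|H^n\|^2+z\|H^n\|_+^2&\lesssim\|y^n\|\|H^n\|+h\|P^n\|_-\|H^n\|_+ .\label{Hstage}
\end{align}
If $y^0=0$, these give $\max_n\|H^n\|+\ep^{-1}[H]_+\lesssim[P]_-$. If $P=0$, they give $[H]_+\lesssim\|y^0\|$, $(1+z)\|H^n\|\lesssim\|y^n\|$, and $\|y^n\|\le(1+\lambda''z)^{-n/2}\|y^0\|$ with $\lambda''>0$. We sum by Cauchy--Schwarz in the first case and as a geometric series in the second. By linearity,
\begin{equation}\label{Hest}
\tn H+z\sum_n\|H^n\|\lesssim\|y^0\|+[P]_- .
\end{equation}

\emph{Step 2: a symmetric problem.} Consider $\cD G=\ep^{-1}LG+P$ with $G_0^0=0$. By \eqref{energy} and Lemma~\ref{lem:Q}(c), each step is uniquely solvable, with
\[
\|G^n\|_0\lesssim\|G^n_0\|_0+h\|P^n\|_0,\qquad\|G_0^{n+1}\|_0\le\|G_0^n\|_0+Ch\|P^n\|_0 .
\]
Hence
\begin{equation}\label{Gest}
\max_n\|G^n\|_0\lesssim h\sum_n\|P^n\|_0 .
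\end{equation}

\emph{Step 3: the case $N=0$.} The function $E=H+mG$ solves \eqref{lin} if $H_0^0=e^0$, $G_0^0=0$ and
\begin{equation}\label{split}
\cD H=\ep^{-1}\cB H+r-\cC G,\qquad \cD G=\ep^{-1}LG+\ep^{-1}m^{-1}\chi H,
\end{equation}
where $\cC G=\cD(mG)-m\cD G-\ep^{-1}(\cL_F-\cL_M)(mG)$. We claim that
\begin{equation}\label{comm}
\|(\cC G)^n\|_-\lesssim\|G^n\|_0+\|G^n_0\|_0 .
\end{equation}
Indeed, $m$ and its first derivatives are bounded by a fixed Gaussian in $v$. So $m$ changes by $O(h)$ times a Gaussian along a characteristic during one step. Multiplication by $m$ differs by $O(\Dx)$ times a Gaussian from multiplication by its cell averages, and the latter commutes with $\Pi$ and $I$. Since $\Dx\lesssim h$, this bounds the first two terms of $\cC G$. Lemma~\ref{lem:Q}(a) bounds the third.

Within one step, $G^n\mapsto H^n\mapsto G^n$ is an affine map. Its linear part has norm $O(h)$, because $z\|H^n\|_+\lesssim h\|G^n\|_0$ by \eqref{Hstage} and \eqref{comm}, and $m^{-1}\chi$ is bounded. So \eqref{split} is uniquely solvable. Apply \eqref{Hest}, \eqref{Gest} and \eqref{comm} on the steps up to $n$:
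\[
\|G^n\|_0^2\lesssim\Big(z\sum_{j\le n}\|H^j\|\Big)^2\lesssim\|e^0\|^2+[r]_-^2+h\sum_{j\le n}\|G^j\|_0^2 .
\]
Gronwall's inequality and \eqref{Hest} give the estimate for $E$.

Conversely, given a solution $E$, solve $\cD G=\ep^{-1}(L-\chi)G+\ep^{-1}m^{-1}\chi E$ as in Step 2. Then $G$ and $H=E-mG$ satisfy \eqref{split}. This proves uniqueness.

\emph{Step 4: the microscopic source.} If $h\le\ep$, add $\ep^{-1}N$ to $r$. If $h>\ep$, take $\eta$ with $\cL_M\eta=N$ from Lemma~\ref{lem:inv}(a), and put $\eta_0^0=0$. Then $E+\eta$ solves \eqref{lin} without $N$, and with $r$ replaced by
\[
r+\cD\eta-\ep^{-1}(\cL_F-\cL_M)\eta .
\]
The added terms have $[\cdot]_-$ norm $O(h^{-1}[N]_-)$, and $\tn\eta\lesssim h^{-1/2}[N]_-$.

\emph{Step 5: derivatives.} The function $\kappa^{|\alpha|}\partial^\alpha E$ solves \eqref{lin} with the additional source $\ep^{-1}\kappa^{|\alpha|}(\partial^\alpha\cL_FE-\cL_F\partial^\alpha E)$. By Leibniz' rule and Lemma~\ref{lem:Q}(a), the factor after $\ep^{-1}$ is microscopic. Its $[\cdot]_-$ norm is $O(\kappa)$ times the norm $[E]_+$ of order $|\alpha|-1$. Induction on $|\alpha|$ finishes the proof.
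\end{proof}

The truncation error of the stages is only $O(h^s)$. The next lemma recovers one more order.

\begin{lemma}\label{lem:cons}
If $e^0=0$, $N=0$ and $r=\cD IF-IDF$, then $\tn E\lesssim h^{s+1}+\Dx^{p+1}/h$.
\end{lemma}
\begin{proof}
Let $\Phi=D^{s+1}F$. Taylor expansion along characteristics and the approximation properties of $I$ and $\Pi$ give
\[
r^n_i=h^s\pi_i\,I\Phi(t_n+c_ih)+O(h^{s+1}+\Dx^{p+1}/h),\qquad \pi_i=\frac{\sum_jw_{ij}c_j^{s+1}-(s+1)c_i^s}{(s+1)!}.
\]
Since $b^TW=e_s^T$ and the quadrature is exact for $t^s$, we have $b^T\pi=0$.

The matrix $\widetilde W=W-W\one e_s^T$ satisfies $b^T\widetilde W=0$, so it maps $b^\perp$ into itself. We claim that its eigenvalues on $b^\perp$ have positive real parts. An eigenvector with eigenvalue $\mu$ defines a polynomial $u$ of degree at most $s$ with $u(0)=u(1)$ and $u'(c_i)=\mu u(c_i)$. If $\re\mu\le0$, then \eqref{quad} forces $\deg u<s$. Then $u'=\mu u$ identically, so $u$ is constant. This is impossible because $b^T\one=1$.

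Consequently each component of $\beta(\xi)=(\widetilde W-\xi)^{-1}\pi$ is a linear combination of fractions $(\mu-\xi)^{-j}$ with $\re\mu>0$. Define
\[
\zeta_i(t,x)=h^{s+1}\beta_i(z\cL_M)\Phi,\qquad\zeta_0=\zeta_s .
\]
By Lemma~\ref{lem:inv}(b), these functions are $O(h^{s+1})$ uniformly in $z$, together with as many derivatives and weights as we need. At each $(t,x)$,
\[
\sum_{j=0}^sw_{ij}\zeta_j-z\cL_M\zeta_i=h^{s+1}\pi_i\Phi .
\]
Put $Z^n_i=I\zeta_i(t_n+c_ih)$, which is consistent with $Z_0^{n+1}=Z^n_s$. In $h(\cD Z)_i^n$, evaluating every $\zeta_j$ at the time and position of stage $i$ makes an error $O((h+\Dx)h^{s+1})$. Using also $\cL_F-\cL_M=O(\ep)$, we get
\[
\cD Z-\ep^{-1}\cL_FZ=h^s\pi I\Phi+O(h^{s+1}).
\]
Apply Lemma~\ref{lem:lin} to $E-Z$, whose initial value is $O(h^{s+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Y=IF+E$. The scheme is \eqref{lin} with $e^0=0$,
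\[
r=-(\cD IF-IDF)-I(DF-\ep^{-1}Q(F)),\qquad N(E)=Q(F+E)-Q(F)-\cL_FE .
\]
The term $N(E)$ is microscopic. We have $q>d/2$ and $\sum_{\xi\in\mathbb Z^d}(1+\kappa|\xi|)^{-2q}\lesssim\kappa^{-d}$. So Fourier series show that the maximum norm, and the norm of a product, cost a factor $\kappa^{-d/2}\le\kappa^{-3/2}$ in the norms of order $q$. For $\Dx>0$, apply this to each of the $(p+1)^d$ lattices of nodes. It follows that
\begin{equation}\label{nonlin}
[N(E)-N(E')]_-\lesssim\kappa^{-3/2}\big(\tn E+\tn{E'}\big)\tn{E-E'}
\end{equation}
on the ball of radius $r_*\kappa^{5/2}$, for small $r_*$. For hard spheres we use $N(E)=Q(E,E)$ and Lemma~\ref{lem:Q}(a). For BGK we expand the Maxwellian, which is an analytic $L^2_k$-valued function of the moments, in a power series about the moments of $F$.

Map $E$ to the solution of \eqref{lin} with source $N(E)$. By Lemma~\ref{lem:lin} and \eqref{nonlin}, this map has Lipschitz constant $O(r_*)$ on the ball. Fix $r_*$ so that the constant is at most $1/2$. By Lemmas~\ref{lem:lin} and \ref{lem:cons}, the image of $0$ is $O(h^{s+1}+\Dx^{p+1}/h+\delta)$. This is $O(h^3+\delta)$, and so at most $r_*\kappa^{5/2}/2$ for small $c_*$. The contraction principle gives existence, uniqueness and \eqref{error}.
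\end{proof}

\subsection{Solution of the stage equations}

The stages of \eqref{scheme} are coupled, but $\cW$ is bounded and coercive independently of the CFL number. This makes a simple iteration effective. For a Maxwellian $M$, define
\[
\Lambda_Mg=\jv^\gamma(M\phi\cdot a-g),
\]
where $a\in\R^{d+2}$ is chosen to make $\Lambda_Mg$ microscopic. Starting from $Y_i^{(0)}=f^n$, a \emph{sweep} is
\begin{equation}\label{sweep}
(1-z\Lambda_{M[f^n]})\big(Y^{(j+1)}-Y^{(j)}\big)=-\omega\big(h\cD Y^{(j)}-zQ(Y^{(j)})\big).
\end{equation}
The equation $(1-z\Lambda_M)u=g$ is solved by $u=(g+z\jv^\gamma M\phi\cdot a)/(1+z\jv^\gamma)$, where $a$ is fixed by $\int\phi(u-g)\,dv=0$. Thus a sweep needs SL shifts, $s$ evaluations of $Q$, and linear systems of size $d+2$ at each node.

\begin{theorem}\label{thm:sweep}
In Theorem~\ref{thm:main}, let $q=2$ and $\delta=0$. There are $\omega,C_1>0$, independent of $\ep$, $h$ and $\Dx$, such that for small $h$ the estimate \eqref{error} still holds when each step is replaced by $J\ge C_1\log(1/h)$ sweeps.
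\end{theorem}
\begin{proof}
In Steps 1--3 we fix $n$ and use the norms of order two with $\kappa$ replaced by $1$. Put $\cA=\cW-z\cL_F$ and $\cP=1-z\Lambda_M$, with $F$ and $M$ taken at the stage times.

\emph{Step 1: a resolvent bound.} For $\mu$ in a bounded subset of $\{\re\mu\ge0\}$ and microscopic $N$, we claim that
\begin{equation}\label{one}
\|(\cA+\mu\cP)^{-1}(r+zN)\|_+\lesssim\|r\|_++\|N\|_- ,
\end{equation}
and that the same holds for $\cP^{-1}$.

The operator $\Lambda_M$ is $-\jv^\gamma$ plus an operator of finite rank. It has properties (a)--(c) of Lemma~\ref{lem:Q}. Hence $\cL_F+\mu\Lambda_M$ and $\cL_M+\mu\Lambda_M$ satisfy (a), and their real parts satisfy the inequalities in (b) and (c). Lemma~\ref{lem:inv}(a) follows for them as before. Choose $\chi$ so that (b) holds at both weights $k$ and $k+\gamma/2$.

Split the equation $(\cA+\mu\cP)E=r+P$ as in \eqref{split}, with $\cW+\mu$ in place of $h\cD$. At order zero, the second inequality in \eqref{energy} and \eqref{comm} give
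\[
\|H\|_+\lesssim\frac{\|r\|_+}{1+z}+\frac{\|P\|_-+h\|G\|_0}{z},\qquad\|G\|_0\lesssim z\|H\|_+ .
\]
Existence and uniqueness follow as in Lemma~\ref{lem:lin}, and $\|E\|_+\lesssim\|r\|_++(1+z^{-1})\|P\|_-$. For $z\le1$, take $P=zN$. For $z>1$, solve $(\cL_M+\mu\Lambda_M)\eta=N$. Then $E+\eta$ has the source $P=(\cW+\mu)\eta-z(\cL_F-\cL_M)\eta$, and $\|P\|_-\lesssim\|N\|_-$. Derivatives add only microscopic sources, so \eqref{one} follows. For $\cP^{-1}$, replace $\cW+\mu$ by $1$ and both collision operators by $\Lambda_M$.

\emph{Step 2: the linearized sweep.} Let $\cT=\cP^{-1}\cA$. By Step 1, its operator norm for $\|\cdot\|_+$ is at most a constant $K_1$. Also, $(\cT+\mu)^{-1}=(\cA+\mu\cP)^{-1}\cP$ is uniformly bounded for $\re\mu\ge0$, $|\mu|\le2K_1$. By a Neumann series there is $K_2>0$ such that the spectrum of $\cT$ lies inside
\[
\{\xi:\ \re\xi\ge K_2,\ |\xi|\le2K_1\},
\]
with a uniformly bounded resolvent on the boundary. For $\omega=K_2/(4K_1^2)$ we have $|1-\omega\xi|^2\le1-\omega K_2=:\vartheta^2<1$ on this set. Cauchy's formula gives $\|(1-\omega\cT)^j\|\lesssim\vartheta^j$.

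\emph{Step 3: the nonlinear sweep.} Suppose that $Y^*$ solves the stage equations, and that $f^n$ and $Y^*$ are within $O(h^{1/2})$ of $IF$ in $\|\cdot\|_+$. Let $\|Y-Y^*\|_+\lesssim h^{1/2}$. Then $Q(Y)-Q(Y^*)-\cL_F(Y-Y^*)$ is microscopic, with $\|\cdot\|_-$ norm $O(h^{1/2})\|Y-Y^*\|_+$. Likewise $\Lambda_{M[f^n]}-\Lambda_M$ has microscopic values and norm $O(h^{1/2})$.

By the bound on $\cP^{-1}$, one sweep therefore maps $Y-Y^*$ to $(1-\omega\cT)(Y-Y^*)$, up to a relative error $O(h^{1/2})$. In the uniformly equivalent norm $\sup_j\vartheta^{-j}\|(1-\omega\cT)^j\cdot\|_+$, the error contracts by $(1+\vartheta)/2$ for small $h$. So $\|Y^{(J)}-Y^*\|_+\le h^{s+3}$ if $C_1$ is large.

\emph{Step 4: accumulation.} The defect of $Y=Y^{(J)}$ in \eqref{scheme} is
\[
h^{-1}\cW(Y-Y^*)-\ep^{-1}(Q(Y)-Q(Y^*)).
\]
By Lemma~\ref{lem:lin}, the proof of Theorem~\ref{thm:main} is unchanged if such a defect is prescribed in each step, since the total contribution is $O(h^{s+2})$.

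Now use induction on $n$. Apply this version of the theorem with the defects already committed and with no defect in step $n$. By uniqueness, its solution extends the computed one, and it provides $Y^*$. Its error is $O(h^3)$ in $\tn\cdot$. This is $O(h^{-1/2}\kappa^{-2}h^3)=O(h^{1/2})$ in the norm of Step 3, so that step applies. The new stages stay in the ball of uniqueness, which closes the induction.
\end{proof}

\subsection{An order barrier}\label{sec:barrier}

We return to general RK methods and consider the two-velocity model of \cite{DQS}, written as
\begin{equation}\label{two}
\begin{aligned}
(\partial_t+\partial_x)f_1&=\ep^{-1}\big((1-a)(f_1+f_2)-f_1\big),\\
(\partial_t-\partial_x)f_2&=\ep^{-1}\big(a(f_1+f_2)-f_2\big),
\end{aligned}
\qquad 0<a<1 .
\end{equation}
Lemma~\ref{lem:Q} is immediate here with $m^2=(1-a,a)$ and $\gamma=0$, so Theorem~\ref{thm:main} also holds for this model.

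\begin{theorem}\label{thm:barrier}
Let the method have $n_c$ distinct abscissae, and let $\Dx=0$. There are $a\in(0,1)$, $z>0$ and solutions of \eqref{two}, smooth uniformly in $\ep$, such that for $\ep=h/z$ and small $h$ the error after one step is at least a positive multiple of $h^{n_c+1}$.
\end{theorem}
\begin{proof}
Take the real part of the solution
\[
f=e^{ix+\nu t/\ep}\Big(\frac{1-a}{1+\nu+i\ep},\ \frac a{1+\nu-i\ep}\Big),
\]
where $\nu$ is chosen so that the two entries sum to one. The implicit function theorem gives an analytic branch $\nu=O(\ep)$ for $a$ near $[0,1]$. With $\ep=h/z$, the error after one step is analytic in $(h,z,a)$ near $h=0$. If the theorem fails, its Taylor coefficients in $h$ of orders up to $n_c+1$ vanish for all $z>0$ and all $a$.

At $a=0$, the second component vanishes and the first is transported exactly. Differentiate the second component in $a$ at $a=0$, and follow the characteristic $x=-t$. We obtain the RK method applied to $\ep y'=e^{-2it}-y$, whose exact solution is $y=e^{-2it}/(1-2i\ep)$. Rescale $t=h\tau$ and expand in $h$. It follows that one step of length one is exact for
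\[
u'+zu=\varphi'+z\varphi,\qquad u(0)=\varphi(0),
\]
for every $z>0$ and every polynomial $\varphi$ of degree at most $n_c+1$.

Let $\psi$ be the monic polynomial of degree $n_c$ that vanishes at the abscissae. Put
\[
\varphi(\tau,z)=\sum_{j\ge0}(-1)^j\psi^{(j)}(\tau)z^{-j-1},\qquad\tilde\varphi=\tau\varphi+\partial_z\varphi .
\]
Then $(\partial_\tau+z)\varphi=\psi$ and $(\partial_\tau+z)\tilde\varphi=\tau\psi$. Both forcing terms vanish at every abscissa. So in both cases the method multiplies the initial value by the rational function $R(z)=e_s^T(1+zA)^{-1}\one$. Exactness means
\[
\varphi(1,z)=R\,\varphi(0,z),\qquad\varphi(1,z)+\partial_z\varphi(1,z)=R\,\partial_z\varphi(0,z).
\]
Differentiating the first identity and comparing gives $(R'+R)\varphi(0,z)=0$. As $\varphi(0,z)\not\equiv0$ and $R(0)=1$, we get $R=e^{-z}$, which is not rational.
\end{proof}

\begin{rem}
The last part of the proof shows that our methods have weak stage order at most $n_c$. The bound $2n_c-1$, for general methods with nonzero abscissae, is proved in \cite{BKSS}.
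\end{rem}

\section{Stability analysis for Runge--Kutta methods}\label{sec:stab}

We now ask which methods are stable, for all step sizes, on all linear discrete-velocity BGK models
\begin{equation}\label{dvm}
\partial_tf+V\partial_xf=\ep^{-1}(P-1)f .
\end{equation}
Here $f$ is a real vector, $V$ is a real diagonal matrix and $P$ is an orthogonal projection. After a diagonal scaling, \eqref{two} is of this form.

Let $B=\operatorname{diag}(b)$ and $\mathsf M=BA+A^TB-bb^T$. The method is \emph{algebraically stable} if $B\ge0$ and $\mathsf M\ge0$. The second condition implies the first here, because
\[
B=\int_0^\infty e^{-tA^T}(\mathsf M+bb^T)e^{-tA}\,dt .
\]
Radau IIA methods are algebraically stable \cite[Section IV.12]{HW}.

\begin{theorem}\label{thm:stab}
(a) If the method is algebraically stable, every solution of \eqref{scheme} for \eqref{dvm} satisfies $\|f^{n+1}\|_{L^2}\le\|f^n\|_{L^2}$. This holds for all $h$, $\ep$, $\Dx$ and $p$.

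(b) Suppose the method is not algebraically stable and its abscissae are distinct modulo one. For every sufficiently large $z$ there are a model \eqref{dvm}, a vector $\hat f\ne0$ and $\mu>1$ with the following property. For every integer $j\ge1$, the scheme with $\Dx=0$, $h=1/j$ and $\ep=h/z$ has the solution $f^n=\mu^ne^{ijx}\hat f$.
\end{theorem}
\begin{proof}
If $Y_i=y+\sum_ja_{ij}K_j$ in a real Hilbert space, expanding the square gives the classical identity
\begin{equation}\label{alg}
\|Y_s\|^2=\|y\|^2+2\sum_ib_i(K_i,Y_i)-\sum_{i,j}\mathsf M_{ij}(K_i,K_j).
\end{equation}

(a) Apply \eqref{alg} to the stages $S_{-c_ih}Y^n_i$. The product in the first sum equals $(h(\cD Y)_i^n,Y^n_i)=z((P-1)Y^n_i,Y^n_i)\le0$.

(b) \emph{Step 1: an expanding step in the plane.} Choose $\xi$ with $\xi^T\mathsf M\xi<0$. In $\R^2$, let $y=(1,0)$, $K_i=(\alpha_i,\tau\xi_i)$ and $Y_i=y+\sum_ja_{ij}K_j$. We require $K_i\perp Y_i+K_i/z$, that is,
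\[
\alpha_i+\alpha_i\big((A\alpha)_i+\alpha_i/z\big)+\tau^2\xi_i\big((A\xi)_i+\xi_i/z\big)=0 .
\]
For small $\tau$ there is a solution $\alpha=O(\tau^2)$, uniformly in $z\ge1$. Let $P_i$ be the orthogonal projection onto the line through $Y_i+K_i/z$. Then $K_i=z(P_i-1)Y_i$. By \eqref{alg},
\[
|Y_s|^2=1-\tau^2\big(\xi^T\mathsf M\xi+2z^{-1}\xi^TB\xi\big)+O(\tau^4)>1
\]
for fixed small $\tau$ and all large $z$. Thus $Y_s=\mu e^{\Omega}y$, with $\mu>1$ and $\Omega$ real and skew.

\emph{Step 2: a model that realizes this step.} If $t\notin\mathbb Z$, the convex hull of $\{e^{2\pi ilt}:l\in\mathbb Z\}$ contains $0$. So some finitely supported probability measure on $\mathbb Z$ has a Fourier transform vanishing at $t$. Convolving such measures, we obtain one, $(p_l)$, whose transform vanishes at all differences of distinct abscissae.

Let $u=(\sqrt{p_l})$ and $U_0(t)=\operatorname{diag}(e^{2\pi ilt})$. The vectors $U_0(c_i)u$ are orthonormal, and $U_0(1)=1$. Define a Hermitian matrix $V$ by
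\[
e^{-itV}=U(t):=U_0(t)\otimes e^{-t\Omega}.
\]
The maps $J_iw=U(c_i)(u\otimes w)$ are isometries from $\mathbb C^2$ with mutually orthogonal ranges. Hence $P=\sum_iJ_iP_iJ_i^*$ is an orthogonal projection, and
\[
J_iY_i=U(c_i)(u\otimes y)+z\sum_{i'}a_{ii'}U(c_i-c_{i'})(P-1)J_{i'}Y_{i'} .
\]
Since $S_{th}$ acts as $U(t)$ on the mode $e^{ijx}$, these are the stage equations with initial value $\hat f=u\otimes y$. The new value is $J_sY_s=u\otimes e^{-\Omega}Y_s=\mu\hat f$.

Finally, diagonalize $V$ by a unitary change of basis and regard the complex space as a real space of twice the dimension. This gives a real model \eqref{dvm} whose complexification contains the one just built.
\end{proof}

\begin{rem}
If the abscissae are merely distinct, use real frequencies in Step 2. Then $\|f^1\|>\|f^0\|$, so algebraic stability is still necessary for the conclusion of (a).

Part (a) also holds for the Butcher form used in \cite{DQS2}. There $Y_i=\Pi\widehat Y_i$, with $\widehat Y_i=S_{c_ih}f^n+z\sum_ja_{ij}S_{(c_i-c_j)h}(P-1)Y_j$. It suffices to apply \eqref{alg} to $S_{-c_ih}\widehat Y_i$.
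\end{rem}

\begin{cor}
Every stiffly accurate DIRK method of order at least two, with positive diagonal and abscissae distinct modulo one, has exponentially growing modes for some model \eqref{dvm}.
\end{cor}
\begin{proof}
Second order gives $\one^T\mathsf M\one=2b^Tc-1=0$. If $\mathsf M\ge0$, then $\mathsf M\one=0$. But $(\mathsf M\one)_s=b_s+a_{ss}b_s-b_s=a_{ss}^2>0$.
\end{proof}

This applies to nine of the ten tableaus in \cite[Appendix B]{DQS}. The remaining one has $c=(\frac12,\frac14,\frac32,1)$ and fails to be contractive, by the remark above.

\section{Conclusions}\label{sec:conc}

Radau IIA collocation along characteristics converges for the nonlinear hard-sphere and BGK equations, with an order and a number of collision evaluations per step that do not deteriorate in $\ep$ or in the CFL number. Its order $s+1$ is the largest that an $s$-stage method can guarantee on a class of models containing \eqref{two}. For methods with abscissae distinct modulo one, unconditional stability is decided by the single matrix inequality $\mathsf M\ge0$.

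The analysis assumes a periodic domain, a constant Knudsen number, a continuous velocity variable, and a smooth solution without initial layer. It does not give positivity of the numerical solution, and the necessity of algebraic stability is not claimed for repeated abscissae. We report no numerical tests, and the practical choice of $\omega$ remains to be studied.

\section*{Appendix A: Proof of Lemma~\ref{lem:Q}}
\setcounter{equation}{0}\renewcommand{\theequation}{A\arabic{equation}}

For the BGK model, $\cL_F=\cL_M=P_M-1$, where $P_M$ is the orthogonal projection onto the span of $\phi M$ in $L^2(M^{-1}dv)$. This gives (a) and (c). Since $|P_Mg|_k\lesssim|g|_{k-1}$, Young's inequality gives (b).

For hard spheres, (c) is the classical coercivity of the linearized operator \cite[Chapter 7]{CIP}. It is uniform in $M$ by translation and scaling. For (a) and (b), write
\[
Q(g,e)=Q^+(g,e)-\tfrac12(\nu_ge+\nu_eg),\qquad \nu_g=4\pi\int|v-v_*|g(v_*)\,dv_* .
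\]
The gain term is symmetric, and
\[
\int Q^+(g,e)\psi\,dv=\iiint|v-v_*|\,g(v_*)e(v)\psi(v')\,d\sigma\,dv_*\,dv .
\]
Let $a$ be the cosine of half the angle between $\sigma$ and $v-v_*$. Then $|v'-v_*|=a|v-v_*|$, and the image of $d\sigma$ is $8\pi a\,da$ on $(0,1)$. Fix $a$ and $v_*$, and use polar coordinates about $v_*$. By rotation invariance, the integral of $\psi(v')^2$ over $v$, averaged over the admissible $\sigma$, equals $a^{-3}\|\psi\|_{L^2}^2$. The Cauchy--Schwarz inequality then gives, for $j\ge0$,
\begin{equation}\label{young}
\iiint a^j|g(v_*)e(v)\psi(v')|\,d\sigma\,dv_*\,dv\le\frac{8\pi}{j+1/2}\|g\|_{L^1}\|e\|_{L^2}\|\psi\|_{L^2}.
\end{equation}
For $j=0$ the roles of $g$ and $e$ can be exchanged.

We have $|v-v_*|\langle v'\rangle^{k-1/2}\lesssim\jv^{k+1/2}+\js^{k+1/2}$. So \eqref{young} gives the bilinear bound in (a) for $Q^+$. The loss terms satisfy it because $|\nu_g|\lesssim\jv|g|_k$. The rest of (a) follows from $\cL_F=2Q(F,\cdot)$, the conservation laws and the regularity of $F$.

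For (b), the inequality $\langle v'\rangle\le a\jv+2\js$ gives
\[
|v-v_*|\langle v'\rangle^{k-1/2}\le a^{k-1/2}\jv^{k+1/2}+C\jv^{k-1/2}\js^{k+1/2}.
\]
Use \eqref{young} with $\psi=\jv^{k+1/2}|g|$ and $\|F\|_{L^1}\le2\rho$. We obtain
\[
2(Q^+(F,g),g)_k\le\frac{32\pi\rho}{k}|g|_+^2+C|g|_-|g|_+ .
\]
Moreover $\nu_F\ge4\pi\rho\jv-C$ and $|(F\nu_g,g)_k|\lesssim|g|_-|g|_+$. For $k\ge16$, it follows that
\[
(\cL_Fg,g)_k\le-\pi\rho|g|_+^2+C|g|_-^2 .
\]
Outside a large ball, the last term is absorbed by half of the first. This proves (b), and the same argument applies to $M$. \qed

\section*{Appendix B: Existence of regular solutions}

Let a smooth solution of the Euler equations with positive density and temperature be given on $[0,T]$, with Maxwellian $M_0$. Fix $\ell$. We show that for small $\ep$ there are exact solutions $f=M_0+O(\ep)$ of \eqref{kin} that are $\ell$-regular with a constant independent of $\ep$. No sign is asserted for $f$, and Theorem~\ref{thm:main} requires none.

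The Hilbert expansion \cite{Caf,GJJ} provides, for each $J$, a finite sum $F=M_0+\sum_{j\ge1}\ep^jF_j$ whose residual in \eqref{kin} is $O(\ep^J)$ with all derivatives and polynomial weights. The $F_j$ are smooth in $(t,x)$ and decay rapidly in $v$. For BGK the construction is the same, with $\cL_M^{-1}=-1$ on microscopic functions. For small $\ep$, this $F$ is regular of any prescribed order.

Apply Theorem~\ref{thm:main} with $\Dx=0$, $h\le\ep$, and large $q$, $k$ and $J$. Fix $\ep$ and let $h\to0$. The numerical solutions are bounded in $H^q_xL^2_k$. The scheme shows that $Y^n_i-f^n=O(h)$ in $H^{q-1}_xL^2_{k-1}$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly in $(t,x)$ and weakly in $v$ to some $f$.

The collision term passes to the limit. For BGK it depends on $f$ linearly and through its moments. For hard spheres its weak form is a bounded linear functional of $f\otimes f\in L^2_k\otimes L^2_k$. Hence $f$ solves \eqref{kin}, and \eqref{error} gives $\|\partial_x^\alpha(f-F)\|\lesssim\ep^{J-|\alpha|}$ for $|\alpha|\le q$.

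In the equation for $f-F$, each time derivative costs one space derivative, one weight and one factor $\ep^{-1}$. So for $q$, $k$ and $J$ large enough, all derivatives of $f-F$ up to order $\ell$ are $O(\ep)$ in $L^2_\ell$, uniformly in $(t,x)$. Thus $f$ is $\ell$-regular.

\begin{thebibliography}{99}\small
\bibitem{BKSS} A.~Biswas, D.~Ketcheson, B.~Seibold and D.~Shirokoff, \emph{Algebraic structure of the weak stage order conditions for Runge--Kutta methods}, arXiv:2204.03603.
\bibitem{BCRY} S.~Boscarino, S.-Y.~Cho, G.~Russo and S.-B.~Yun, \emph{High order conservative semi-Lagrangian scheme for the BGK model of the Boltzmann equation}, Commun. Comput. Phys., 29 (2021), pp.~1--56.
\bibitem{BB} K.~Burrage and J.~C.~Butcher, \emph{Stability criteria for implicit Runge--Kutta methods}, SIAM J. Numer. Anal., 16 (1979), pp.~46--57.
\bibitem{BHV} K.~Burrage, W.~Hundsdorfer and J.~Verwer, \emph{A study of B-convergence of Runge--Kutta methods}, Computing, 36 (1986), pp.~17--34.
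\bibitem{Caf} R.~E.~Caflisch, \emph{The fluid dynamic limit of the nonlinear Boltzmann equation}, Comm. Pure Appl. Math., 33 (1980), pp.~651--666.
\bibitem{CHLW} X.~Cai, Z.~Hao, L.~Liu and J.~Wan, \emph{Asymptotic-preserving semi-Lagrangian discontinuous Galerkin schemes for the Boltzmann equation}, arXiv:2510.14375.
\bibitem{CIP} C.~Cercignani, R.~Illner and M.~Pulvirenti, \emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.
\bibitem{Cr} M.~Crouzeix, \emph{Sur la B-stabilit\'e des m\'ethodes de Runge--Kutta}, Numer. Math., 32 (1979), pp.~75--82.
\bibitem{DP} G.~Dimarco and L.~Pareschi, \emph{Asymptotic preserving implicit-explicit Runge--Kutta methods for nonlinear kinetic equations}, SIAM J. Numer. Anal., 51 (2013), pp.~1064--1087.
\bibitem{DQS} M.~Ding, J.-M.~Qiu and R.~Shu, \emph{Accuracy and stability analysis of the semi-Lagrangian method for stiff hyperbolic relaxation systems and kinetic BGK model}, arXiv:2105.02974.
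\bibitem{DQS2} M.~Ding, J.-M.~Qiu and R.~Shu, \emph{Semi-Lagrangian nodal discontinuous Galerkin method for the BGK model}, arXiv:2105.02421.
\bibitem{DL} R.~Duan and Z.~Li, \emph{Polynomial tail solutions of the non-cutoff Boltzmann equation near local Maxwellians}, arXiv:2407.08346.
\bibitem{FJ} F.~Filbet and S.~Jin, \emph{A class of asymptotic-preserving schemes for kinetic equations and related problems with stiff sources}, J. Comput. Phys., 229 (2010), pp.~7625--7648.
\bibitem{GRS} M.~Groppi, G.~Russo and G.~Stracquadanio, \emph{High order semi-Lagrangian methods for the BGK equation}, Commun. Math. Sci., 14 (2016), pp.~389--414.
\bibitem{GMM} M.~P.~Gualdani, S.~Mischler and C.~Mouhot, \emph{Factorization of non-symmetric operators and exponential $H$-theorem}, M\'em. Soc. Math. Fr., 153 (2017).
\bibitem{GJJ} Y.~Guo, J.~Jang and N.~Jiang, \emph{Acoustic limit for the Boltzmann equation in optimal scaling}, Comm. Pure Appl. Math., 63 (2010), pp.~337--361.
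\bibitem{HW} E.~Hairer and G.~Wanner, \emph{Solving Ordinary Differential Equations II}, 2nd ed., Springer, 1996.
\bibitem{HS1} J.~Hu and R.~Shu, \emph{On the uniform accuracy of implicit-explicit backward differentiation formulas (IMEX-BDF) for stiff hyperbolic relaxation systems and kinetic equations}, arXiv:1912.00559.
\bibitem{HS2} J.~Hu and R.~Shu, \emph{Uniform accuracy of implicit-explicit Runge--Kutta (IMEX-RK) schemes for hyperbolic systems with relaxation}, arXiv:2306.08742.
\bibitem{Jin} S.~Jin, \emph{Efficient asymptotic-preserving (AP) schemes for some multiscale kinetic equations}, SIAM J. Sci. Comput., 21 (1999), pp.~441--454.
\bibitem{MH} Z.~Ma and J.~Huang, \emph{Uniform accuracy of implicit-explicit Runge--Kutta methods for linear hyperbolic relaxation systems}, arXiv:2410.07254.
\bibitem{MHY} Z.~Ma, J.~Huang and W.-A.~Yong, \emph{Uniform accuracy of implicit-explicit backward differentiation formulas (IMEX-BDF) for linear hyperbolic relaxation systems}, arXiv:2310.05342.
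\bibitem{OR} A.~Ostermann and M.~Roche, \emph{Runge--Kutta methods for partial differential equations and fractional orders of convergence}, Math. Comp., 59 (1992), pp.~403--420.
\bibitem{RK} H.~Ranocha and D.~I.~Ketcheson, \emph{Energy stability of explicit Runge--Kutta methods for non-autonomous or nonlinear problems}, arXiv:1909.13215.
\bibitem{RSY} G.~Russo, P.~Santagati and S.-B.~Yun, \emph{Convergence of a semi-Lagrangian scheme for the BGK model of the Boltzmann equation}, SIAM J. Numer. Anal., 50 (2012), pp.~1111--1135.
\end{thebibliography}

\end{document}
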